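\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\title[Structure constants of the $p$-canonical basis]{Failure of unimodality and a classification of the structure constants of the $p$-canonical basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mcE}{\mathcal E}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mfa}{\mathfrak a}
\newcommand{\ul}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\pb}{{}^{p}b}
\newcommand{\pmu}{{}^{p}\mu}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
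\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
The structure constants of the Kazhdan--Lusztig basis are unimodal. We show that this fails for the $p$-canonical basis, for every prime $p$, and we determine exactly which Laurent polynomials occur. Every bar-invariant Laurent polynomial with nonnegative integer coefficients and exponents of one parity is a structure constant for some symmetric group, with one of the two factors indexed by a simple reflection.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which Laurent polynomials are structure constants of the $p$-canonical basis? Fix a prime $p$. The $p$-canonical basis $\{\pb_x\}$ of the Hecke algebra of a Weyl group consists of the characters of indecomposable parity sheaves on the flag variety, with coefficients in characteristic $p$, see~\cite{JMW,JW,RW}. Write
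\begin{equation}\label{eq_structure}
\pb_x\;\pb_y=\sum_z \pmu_{x,y}^z\;\pb_z .
\end{equation}
The coefficient $\pmu_{x,y}^z\in\mathbb Z[v,v^{-1}]$ is the graded multiplicity of a summand in a self-dual complex which is either even or odd. It therefore has three properties:
\begin{itemize}
\item its coefficients are nonnegative,
\item it is invariant under $v\mapsto v^{-1}$,
\item its exponents all have the same parity.
\end{itemize}
We call an element of $\mathbb Z[v,v^{-1}]$ with these properties \emph{admissible}.

For the Kazhdan--Lusztig basis there is a fourth property. Its structure constants are \emph{unimodal}, that is, they are sums of quantum integers
\[
[m]=v^{m-1}+v^{m-3}+\dots+v^{1-m},
\]
or, equivalently, characters of representations of $\SL_2(\C)$. For Weyl groups this is a consequence of the relative hard Lefschetz theorem~\cite{BBD}. For arbitrary Coxeter groups it was a folklore conjecture, recorded as a question by du Cloux~\cite[Section 5.1]{dC} and proved by Elias and Williamson~\cite{EW}.

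Hard Lefschetz fails with coefficients in characteristic $p$. This does not decide whether the numerical statement survives. For instance, characters of tilting modules for $\SL_2$ are unimodal in every characteristic, although the raising operator need not be a Lefschetz operator. To our knowledge, unimodality of the constants in \eqref{eq_structure} has been neither proved nor disproved for symmetric groups, and we know of no published conjecture in either direction.

We show that no fourth property exists. The main result, Theorem~\ref{thm_main}, says that \emph{for every prime $p$, every admissible Laurent polynomial equals $\pmu_{x,s}^z$ for some elements $x,z$ and some simple reflection $s$ of a symmetric group, with $xs>x$.} The corresponding constants of the Kazhdan--Lusztig basis are integers, the edge labels of the $W$-graph. In characteristic $p$ the label can be, say, $v^2+v^{-2}$, which is not unimodal, or $v^6+v^{-6}$, which is not a character of $\SL_2$ in any characteristic.

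\vspace{0.07in}

In Section~\ref{sec_graphs} we attach a Poincar\'e duality algebra over $\mathbb F_p$ to a graph with weighted vertices. We prove that every Poincar\'e duality algebra generated by linear forms of square zero arises in this way. Multiplication by such a linear form is a differential, and its homology is the vector space that becomes a structure constant. Section~\ref{sec_reduced} modifies the graph so that no smaller piece of it accounts for a part of this homology.

In Section~\ref{sec_geometry} we turn the graph into a variety of Bott--Samelson type. Its algebra computes a multiplicity in a direct image, and the modification ensures that all of the homology comes from a single indecomposable parity sheaf. Section~\ref{sec_classify} constructs algebras with prescribed homology and completes the proof.

\vspace{0.07in}

The model for our statement is Polo's theorem~\cite{Polo}, that every polynomial with nonnegative integer coefficients and constant term $1$ is a Kazhdan--Lusztig polynomial of a symmetric group. The method of encoding a computation in the Euler class of the normal bundle to a fibre is due to Williamson~\cite{WilExplosion,WilTorsion}, who used it to produce large torsion primes.

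The closest earlier results concern parity sheaves in type $A$ which are not perverse. Libedinsky and Williamson~\cite{LW} found one for $p=2$. McNamara~\cite{McN} found, for every $p$, examples that are arbitrarily far from perverse; see also~\cite{BT}. Generalizing the singularity of Kashiwara and Saito~\cite{KS}, he resolves a slice by a vector bundle over a product of projective spaces, obtains a drop in rank from the identity $(1+\xi)^q=1+\xi^q$ for a power $q$ of $p$, and uses a symmetry to exclude intermediate strata. Our slices are of the same kind and we rely on the same identity. The new points are control of the intersection form in all degrees at once, and a way to exclude intermediate strata without symmetry.

Two ideas come from elsewhere. The gadgets in Section~\ref{sec_graphs} are in the spirit of Valiant's universality theorem for the permanent~\cite{Val}. Lemma~\ref{lem_ideal} is a variant of the trivial extension construction that Stanley~\cite{Sta} used to find a Gorenstein algebra with nonunimodal Hilbert function.

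\vspace{0.07in}

Some questions remain. The symmetric groups that we use are very large and depend on $p$. What is the smallest $N$ for which $S_N$ has a nonunimodal structure constant, and can this happen with $p>N$? It would also be interesting to classify the coefficients of $\pb_x$ in the Kazhdan--Lusztig basis. Our method controls ranks over $\mathbb F_p$ but not over $\mathbb Q$, so it does not apply to them directly.

%
%

\section{Graph algebras in characteristic $p$}\label{sec_graphs}

\subsection{Weighted graphs and their algebras}

\quad

\noindent
{\it Poincar\'e algebras.}
Let $\kk=\mathbb F_p$. All algebras are commutative graded $\kk$-algebras generated by finitely many elements of degree one. Let $\phi$ be a linear functional on an algebra $H$ which vanishes outside degree $d$. The \emph{Poincar\'e quotient} of $(H,\phi)$ is the quotient $A$ of $H$ by the radical of the form $(\alpha,\beta)\mapsto\phi(\alpha\beta)$. We call $A$ a \emph{Poincar\'e algebra of top degree $d$}, call the induced functional its \emph{trace}, and denote the trace by $\int$. The zero algebra is allowed. Set
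\[
h(A)=\sum_j \dim A^j\; v^{2j-d}.
\]
Every nonzero ideal of $A$ contains $A^d$. For homogeneous $f\in A$, the algebra $A/\Ann(f)$ is a Poincar\'e algebra of top degree $d-\deg f$ with trace $\alpha\mapsto\int f\alpha$. As an $A$-module it is isomorphic to $fA$, up to a shift.

For a finite set $X$ of variables let
\[
\Lambda(X)=\kk[X]/(a^2: a\in X).
\]
For $S\subset X$ write $\ul S$ for the product of the elements of $S$ and $\sigma_k(S)$ for their $k$-th elementary symmetric polynomial. Let $\tau_X$ be the functional on $\Lambda(X)$ which takes the coefficient of $\ul X$. A Poincar\'e algebra is \emph{square-free} if it is generated by elements of degree one and square zero, that is, if it is a Poincar\'e quotient of some $\Lambda(X)$.

\vspace{0.07in}

\noindent
{\it Graphs.}
By a \emph{graph} $\Gamma$ we mean a finite simple graph, with vertex set $V$, in which each vertex $c$ has an integer weight $m_c\ge1$. We use the same letter for a vertex and for a variable of degree one attached to it. Put
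\begin{equation}\label{eq_graph_algebra}
H_\Gamma=\kk[V]/(c^{m_c+1}:c\in V),\qquad
e_\Gamma=\prod_{\text{edges }cc'}(c+c'),\qquad
A_\Gamma=H_\Gamma/\Ann(e_\Gamma).
\end{equation}
The algebra $H_\Gamma$ is a Poincar\'e algebra whose trace is the coefficient of $\omega_\Gamma=\prod_c c^{m_c}$. Hence $A_\Gamma$ is a Poincar\'e algebra as well.

For $J\subset V$ we write $H_J,e_J,\omega_J,A_J$ for these objects for the induced subgraph on $J$. Since $e_J$ divides $e_{J'}$ when $J\subset J'$, the inclusion $H_J\subset H_{J'}$ induces a homomorphism
\begin{equation}\label{eq_restriction}
A_J\lra A_{J'}.
\end{equation}

\begin{definition}
A \emph{network} is a graph whose vertices are divided into \emph{nodes} and \emph{gates}, so that every node has weight one and every edge joins a node to a gate.
\end{definition}

A gate $g$ of weight $m$ with set of neighbors $S$ contributes the factor $\prod_{a\in S}(g+a)$ to $e_\Gamma$. The coefficient of $g^m$ in this factor is $\sigma_{|S|-m}(S)$.

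\subsection{Networks with a prescribed leading term}

\begin{lem}\label{lem_leading}
Let $f\in\Lambda(X)$ be nonzero and homogeneous of degree $d\ge1$. There is a network $\Gamma(f)$, with vertex set $V$ and with $X$ among its nodes, such that
\begin{equation}\label{eq_leading}
e_{\Gamma(f)}=f\,\omega_{V\setminus X}+(\text{monomials of degree greater than $d$ in $X$}).
\end{equation}
\end{lem}

\begin{proof}
Choose a power $q\ge d$ of $p$. Let $S,S',Y$ be disjoint sets of variables with $|S|=|S'|=d$ and $|Y|=2q-d$. The coefficient of $\ul Y$ in $\sigma_q(S\cup Y)\,\sigma_q(S'\cup Y)$ is
\begin{equation}\label{eq_switch}
\sum_{i=0}^d\binom{2q-d}{q-i}\sigma_i(S)\,\sigma_{d-i}(S')=\ul S+\ul{S'} .
\end{equation}
Indeed, $(1+\xi)^{2q-d}=(1+\xi^q)(1+\xi)^{q-d}$ in $\kk[\xi]$, so the binomial coefficient is $1$ for $i=0,d$ and is $0$ for $0<i<d$.

Write $f=\ul{S_1}+\dots+\ul{S_n}$ as a sum of monomials, with repetitions allowed. Adding $p$ copies of one of them if necessary, we may assume $n\ge2$. For each $j\le n$ take new sets of nodes $S_j'=\{b_{j1},\dots,b_{jd}\}$ and $Y_j$, with $|Y_j|=2q-d$. Attach one gate of weight $q$ to $S_j\cup Y_j$ and another to $S'_j\cup Y_j$. For each $i\le d$ attach a gate of weight $n-1$ to $\{b_{1i},\dots,b_{ni}\}$. This defines $\Gamma(f)$.

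In $e_{\Gamma(f)}$ take the coefficient of the top power of each gate and of each $\ul{Y_j}$. By \eqref{eq_switch} the result is
\[
\prod_{j=1}^n\bigl(\ul{S_j}+b_{j1}\cdots b_{jd}\bigr)\ \prod_{i=1}^d(b_{1i}+\dots+b_{ni}).
\]
To obtain the product of all $b_{ji}$ one must choose $\ul{S_j}$ for exactly one $j$, and then choose $b_{j1},\dots,b_{jd}$ in the second product. So the coefficient of $\omega_{V\setminus X}$ in $e_{\Gamma(f)}$ is $f$. Since $e_{\Gamma(f)}$ is homogeneous, its other monomials have degree greater than $d$ in $X$.
\end{proof}

The auxiliary vertices are usually nonzero in $A_{\Gamma(f)}$, and we have no description of this algebra. The next lemma gives a situation in which they disappear.

\begin{lem}\label{lem_cut}
Let $X$ be a set of nodes of a network $\Gamma$ and let $d\ge1$. Suppose that every product of $d+1$ elements of $X$ vanishes in $A_\Gamma$. Let $f\in\Lambda(X)$ be nonzero of degree $d$, and form the network $\Gamma'$ by gluing $\Gamma(f)$ to $\Gamma$ along $X$. Then the new vertices are zero in $A_{\Gamma'}$, and
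\[
A_{\Gamma'}=A_\Gamma/\Ann(f)
\]
as algebras with a trace.
\end{lem}

\begin{proof}
The error terms in \eqref{eq_leading} annihilate $e_\Gamma$. Hence $e_{\Gamma'}=e_\Gamma f\omega$, where $\omega$ is the top monomial in the new vertices.
\end{proof}

\subsection{Realization of square-free algebras}

\begin{thm}\label{thm_realize}
Let $\phi$ be a nonzero functional on $\Lambda(X)$ supported in degree $D<|X|$. There is a network $\Gamma$, with $X$ among its nodes, such that the natural map $\Lambda(X)\to A_\Gamma$ is surjective and pulls the trace back to $\phi$. Thus $A_\Gamma$ is the Poincar\'e quotient of $(\Lambda(X),\phi)$.
\end{thm}

\begin{proof}
Let $\Sigma$ be the algebra of the network $\Gamma(aa^*+bb^*)$ built on four variables $a,b,a^*,b^*$. By \eqref{eq_leading} it has top degree two, $\int aa^*=\int bb^*=1$, and the other products of two of the four variables have trace zero. These other products are therefore zero in $\Sigma$.

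Let $n=|X|$ and $d=n-D\ge1$. Take $n$ disjoint copies of this network, with nodes $a_i,b_i,a_i^*,b_i^*$, and identify $X$ with $\{b_1,\dots,b_n\}$. The algebra of the union is $\Sigma^{\otimes n}$. For $I\subset\{1,\dots,n\}$ write $I^c$ for the complement, $a_I=\prod_{i\in I}a_i$, and similarly for the other letters.

Any product of $n+1$ starred variables is zero, since two of them come from the same copy. Apply Lemma~\ref{lem_cut} to the starred variables and
\[
f_1=\sum_{|I|=d}a_I^*\,b^*_{I^c}.
\]
We get a network with algebra $A_1=\Sigma^{\otimes n}/\Ann(f_1)$. If $\xi$ is an element of degree one in the $i$-th copy of $\Sigma$, then
\[
\xi-\Bigl(\int \xi a_i^*\Bigr)a_i-\Bigl(\int\xi b_i^*\Bigr)b_i
\]
annihilates both $a_i^*$ and $b_i^*$, and so it annihilates $f_1$. Here the traces are taken in $\Sigma$. Hence $A_1$ is generated by the $a_i$ and $b_i$. We have $a_i^2=a_ib_i=b_i^2=0$, and the trace of $a_Ib_{I^c}$ in $A_1$ is $1$ if $|I|=d$ and $0$ otherwise. It follows that every product of $d+1$ of the $a_i$ vanishes in $A_1$.

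Now apply Lemma~\ref{lem_cut} to $\{a_1,\dots,a_n\}$ and
\[
f_2=\sum_{|I|=d}\phi(b_{I^c})\,a_I .
\]
Each $a_i$ annihilates $f_2$ in $A_1$, so the resulting algebra $A_1/\Ann(f_2)$ is generated by $X$. For $|I|=d$, the trace of $b_{I^c}$ in it is $\phi(b_{I^c})$.
\end{proof}

%
%

\section{Reduced graphs}\label{sec_reduced}

\subsection{Homology and blow-ups}\label{subsec_homology}

Let $A$ be a Poincar\'e algebra of top degree $d$, and let $t\in A^1$ satisfy $t^2=0$. Write $\ker t$ for the kernel of multiplication by $t$ and define
\[
M(A,t)=\ker t/tA,\qquad \chi(A,t)=\sum_j\dim M(A,t)^j\;v^{2j-d}.
\]
The orthogonal complement of $\ker t$ is $tA$. So $M(A,t)$ is the quotient of $\ker t$ by the radical of the restriction of the form $\int\alpha\beta$. The filtration $tA\subset\ker t\subset A$ gives
\begin{equation}\label{eq_filtration}
h(A)=(v+v^{-1})\,h(A/\Ann(t))+\chi(A,t).
\end{equation}

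When $p=2$, every element of positive degree in a square-free algebra has square zero. For $d>0$ the form on $M(A,t)$ is then alternating, and the constant term of $\chi(A,t)$ is even. To reach odd constant terms we enlarge the class of algebras slightly.

Let $A\neq0$ be the Poincar\'e quotient of $(\Lambda(X),\phi)$, of top degree $D$, and let $t\in X$. Let $T_1,\dots,T_n$ be subsets of $X\setminus\{t\}$, each with one or two elements. Take new variables $u_1,\dots,u_n$ and put
\[
\eta_i=\prod_{a\in T_i}(u_i+a),\qquad \eta=\eta_1\cdots\eta_n .
\]
The \emph{blow-up} $\wh A$ of $A$ along $T_1,\dots,T_n$ is the quotient of
\[
A[u_1,\dots,u_n]/(u_i^{|T_i|+1}: 1\le i\le n)
\]
by the annihilator of $\eta$. It is a Poincar\'e algebra of top degree $D$.

\begin{lem}\label{lem_blowup}
A singleton $T_i=\{a\}$ does not change the blow-up, and $u_i=a$ in $\wh A$. If every $T_i$ has two elements, then
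\[
\chi(\wh A,t)=\sum_{I\subset\{1,\dots,n\}}\chi\Bigl(A\big/\Ann\Bigl(\prod_{i\in I}\ul{T_i}\Bigr),\,t\Bigr).
\]
\end{lem}

\begin{proof}
For a singleton we have $(u_i-a)\eta_i=0$, and multiplication by $\eta_i$ is injective on elements not involving $u_i$. This proves the first claim. For $T_i=\{a,b\}$ we have $u_i^3=0$ and
\[
u_i\eta_i=(a+b)\eta_i-ab\,u_i,\qquad u_i\cdot ab\,u_i=ab\,\eta_i .
\]
So the ideal generated by $\eta$, which is isomorphic to $\wh A$ as an $A$-module, is spanned over $A$ by the elements
\[
\prod_{i\in I}\ul{T_i}\,u_i\ \prod_{i\notin I}\eta_i,\qquad I\subset\{1,\dots,n\}.
\]
The products $\prod_{i\in I}u_i\prod_{i\notin I}\eta_i$ are linearly independent over $A$, since $\eta_i$ is monic of degree two in $u_i$. Thus $\wh A$ is the direct sum of the modules $A/\Ann(\prod_{i\in I}\ul{T_i})$, with the generator of the $I$-th one placed in degree $|I|$. As an algebra this quotient has top degree $D-2|I|$, so the normalizations in $\chi$ agree.
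\end{proof}

\subsection{Essential gates}

\begin{definition}
Let $t$ be a vertex of weight one in a graph $\Gamma$. A vertex $u\ne t$ is \emph{essential} if the homomorphism $A_{V\setminus\{u\}}\to A_\Gamma$ maps $\ker t$ into $tA_\Gamma$.
\end{definition}

\begin{prop}\label{prop_essential}
Let $\wh A$ and $t$ be as in Section~\ref{subsec_homology}. There is a network $\Gamma$ with a node $t$ such that $(A_\Gamma,t)\cong(\wh A,t)$ and $A_\Gamma$ is generated by $t$ and the essential gates.
\end{prop}

\begin{proof}
Add to $X$ variables which are zero in $A$ until $|X|+1=D+q$, where $q\ge3$ is a power of $p$. By Lemma~\ref{lem_blowup} we may then assume that the list $T_1,\dots,T_n$ contains all singletons of $X\setminus\{t\}$. Now $\wh A$ is generated by $t,u_1,\dots,u_n$.

For each $i$ take a new set $Y_i$ of $2q-1$ variables. Let $\varepsilon_i$ be the functional on $\Lambda(Y_i)$ which takes the constant term. Let $\psi_i$ be the functional of degree $q$ which sends $\ul S$ to $1$ for every $S\subset Y_i$ of size $q$. For $1\le j\le q$ and $|S|=q-j$ we have
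\[
\psi_i\bigl(\sigma_j(Y_i)\ul S\bigr)=\binom{q-1+j}{j}.
\]
This is the coefficient of $\xi^j$ in $(1+\xi^q)(1+\xi)^{j-1}$, so it is $0$ for $j<q$ and $1$ for $j=q$. Put $\gamma_i=\sigma_q(Y_i)$. For all $\alpha\in\Lambda(Y_i)$ we obtain
\begin{equation}\label{eq_psi}
\psi_i(\gamma_i\alpha)=\varepsilon_i(\alpha),\qquad \psi_i(\sigma_j(Y_i)\alpha)=0\quad\text{for }j\ne0,q.
\end{equation}

Take one more variable $z$, with constant term functional $\varepsilon_z$ and top coefficient functional $\tau_z$. Let $X^\flat=X\sqcup\{z\}\sqcup Y_1\sqcup\dots\sqcup Y_n$. On $\Lambda(X^\flat)$ consider
\[
\phi^\flat=\phi\otimes\varepsilon_z\otimes\psi_1\otimes\dots\otimes\psi_n
+\sum_{i=1}^n\tau_X\otimes\tau_z\otimes\psi_1\otimes\dots\otimes\varepsilon_i\otimes\dots\otimes\psi_n ,
\]
where $\varepsilon_i$ replaces $\psi_i$ in the $i$-th term of the sum. This functional is nonzero and is supported in degree $D+nq<|X^\flat|$. Let $A^\flat$ be its Poincar\'e quotient. Let $\theta$ be the substitution which sets $z$ and all elements of the $Y_i$ to zero. By \eqref{eq_psi}, $\sigma_j(Y_i)=0$ in $A^\flat$ for $j\neq0,q$, and
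\begin{equation}\label{eq_two_traces}
\phi^\flat(\gamma_1\cdots\gamma_n\,\alpha)=\phi(\theta\alpha),\qquad
\phi^\flat\Bigl(z\prod_{j\ne i}\gamma_j\;\alpha\Bigr)=\tau_X(\theta\alpha).
\end{equation}

Realize $A^\flat$ by a network, using Theorem~\ref{thm_realize}. For each $i$ attach a gate $u_i$ of weight $q-1+|T_i|$ to $T_i\cup Y_i$, and call the result $\Gamma$. With coefficients in $A^\flat$, the factor contributed by $u_i$ is
\[
\eta_i\,\bigl(u_i^{2q-1}+\gamma_i u_i^{q-1}\bigr)=\gamma_i\,\eta_i\,u_i^{q-1},
\]
because $2q-1$ exceeds the weight of $u_i$. The algebra $A_\Gamma$ is generated by $X^\flat$ and the $u_i$. By the first formula in \eqref{eq_two_traces}, the trace of a polynomial $\alpha$ in these generators is obtained by applying $\phi$ to the coefficient of $\prod_i u_i^{|T_i|}$ in $\eta\,\theta(\alpha)$. This is the trace of $\theta(\alpha)$ in $\wh A$. Hence $\theta$ induces an isomorphism $A_\Gamma\cong\wh A$.

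We show that each $u_i$ is essential. The algebra $A_{V\setminus\{u_i\}}$ is generated by $X^\flat$ and the $u_j$ with $j\ne i$. Let $\alpha$ be a polynomial in them such that $t\alpha$ vanishes in this algebra. Then $zt\alpha\beta$ has trace zero for every polynomial $\beta$. By the second formula in \eqref{eq_two_traces}, the element $t\,\theta(\alpha)\prod_{j\ne i}\eta_j$ is orthogonal to everything in the Poincar\'e algebra
\[
\Lambda(X)[u_j: j\ne i]/(u_j^{|T_j|+1}: j\ne i),
\]
so it is zero there. Write $\theta(\alpha)=\alpha_0+t\alpha_1$ with $\alpha_0$ free of $t$. No $\eta_j$ involves $t$, and we conclude that $\alpha_0\prod_{j\ne i}\eta_j=0$. Therefore $\alpha_0=0$ in $\wh A$, and $\alpha$ maps into $t\wh A$.
\end{proof}

\subsection{Layouts}

The following structure lets us place a graph inside a flag variety.

\begin{definition}\label{def_layout}
A \emph{layout} of a graph is a finite sequence of total orders on its vertices, each obtained from the previous one by swapping two consecutive vertices, such that
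\begin{enumerate}
\item no pair of vertices is swapped twice,
\item the two ends of an edge are never swapped, and they are consecutive in at least one of the orders,
\item the smaller end of each edge has weight one.
\end{enumerate}
We direct each edge from its smaller end to its larger end.
\end{definition}

A layout restricts to a layout of any subgraph, after repeated orders are dropped. If $c\to c'$ is an edge, then there is no other directed path from $c$ to $c'$: an inner vertex of such a path would lie between $c$ and $c'$ in every order.

\begin{lem}\label{lem_layout}
Let $\Gamma$ be a network with a node $t$. Form $\Gamma'$ by inserting a vertex of weight one in the middle of each edge. Then $\Gamma'$ has a layout, $A_{\Gamma'}=A_\Gamma$, and essential gates of $\Gamma$ remain essential in $\Gamma'$.
\end{lem}

\begin{proof}
If $a$ and $w$ have weight one, then $(a+w)w=(a+w)a$. So inserting $w$ into an edge at $a$ multiplies $e_\Gamma$ by $a+w$, and so does attaching $w$ to $a$ as a leaf. Neither operation changes the algebra, as in the first part of Lemma~\ref{lem_blowup}. For a gate $u$, the graph $\Gamma'-u$ is obtained from $\Gamma-u$ by operations of these two kinds. The identifications commute with \eqref{eq_restriction}, which proves the last two claims.

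Let $a_1,\dots,a_k$ be the nodes, $g_1,\dots,g_l$ the gates, and $w_{ij}$ the midpoint of the edge $a_ig_j$ when this edge exists. Start with the order
\[
a_1,\ (w_{1j})_j,\ a_2,\ (w_{2j})_j,\ \dots,\ a_k,\ (w_{kj})_j,\ g_1,\dots,g_l,
\]
where each group of midpoints is listed by decreasing $j$. Treat the midpoints one at a time, by decreasing $j$, and for equal $j$ by decreasing $i$. When its turn comes, $w_{ij}$ is immediately to the right of $a_i$. Move it to the right, one swap at a time, until it is immediately to the left of $g_j$.

Conditions (2) and (3) hold by construction. A pair could be swapped twice only if a midpoint passed over one which had already moved. The only such midpoints passed by $w_{ij}$ are the $w_{i'j}$ with $i'>i$. They started to the right of $w_{ij}$, so they never passed over it.
\end{proof}

\subsection{Passing to a minimal subgraph}

For a set $I$ of vertices of a graph $\Gamma$, let $e^I\in H_I$ be the product of $c+c'$ over all edges $cc'$ with at least one end in $I$, with the variables outside $I$ set to zero.

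\begin{definition}\label{def_reduced}
Let $t$ be a vertex of weight one. The pair $(\Gamma,t)$ is \emph{reduced} if for each nonempty $I\subset V\setminus\{t\}$ either $e^I=0$ or $M(A_{V\setminus I},t)=0$.
\end{definition}

\begin{thm}\label{thm_reduced}
Let $\wh A$ and $t$ be as in Section~\ref{subsec_homology}. There is a reduced pair $(\Gamma,t)$ such that $\Gamma$ has a layout and $(A_\Gamma,t)\cong(\wh A,t)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop_essential} and Lemma~\ref{lem_layout} give a graph with a layout whose algebra is $\wh A$ and is generated by $t$ and the essential vertices. Choose a minimal set $J$ of its vertices such that $t\in J$ and $A_J\to\wh A$ is an isomorphism. Let $\Gamma$ be the induced subgraph on $J$.

Suppose that a nonempty $I\subset J\setminus\{t\}$ violates Definition~\ref{def_reduced} for $\Gamma$, and put $J'=J\setminus I$. Since $M(A_{J'},t)\ne0$, there are homogeneous $\alpha,\beta\in H_{J'}$ which represent elements of $\ker t\subset A_{J'}$ and satisfy $e_{J'}\alpha\beta=\omega_{J'}$. Then
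\[
e_J\,\alpha\beta=\omega_{J'}\,e^I\ne0,
\]
so $\alpha\beta\neq0$ in $A_J=\wh A$. Thus $A_{J'}\to\wh A$ is nonzero in the top degree of $A_{J'}$, and it is injective.

If an essential vertex $u$ were missing from $J'$, this map would factor through the algebra of the graph with $u$ removed. Both $\alpha$ and $\beta$ would map into $t\wh A$, and their product would vanish. So $J'$ contains all essential vertices, and $A_{J'}\to\wh A$ is surjective. This contradicts the minimality of $J$.
\end{proof}

%
%

\section{From graphs to parity sheaves}\label{sec_geometry}

\subsection{Parity sheaves and intersection forms}

Let $G=\GL_N(\C)$ and let $B$ be a Borel subgroup. The $B$-orbits on a partial flag variety of $G$ are called \emph{cells}. We consider complexes of sheaves of $\kk$-vector spaces which are constructible along the cells. We use the following known facts.

\begin{itemize}
\item[(P1)] For each cell $C$ there is a unique indecomposable parity complex $\mcE_C$ supported on $\overline C$ whose restriction to $C$ is $\kk[\dim C]$. Every parity complex is a direct sum of shifts of the $\mcE_C$, with uniquely determined multiplicities~\cite[Theorems 2.12 and 4.6]{JMW}. The \emph{multiplicity} of $\mcE_C$ will mean $\sum_k n_kv^k$, where $n_k$ is the number of summands $\mcE_C[k]$.

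\item[(P2)] Direct and inverse images along projections between partial flag varieties preserve parity complexes. The inverse image of $\mcE_C$, shifted by the relative dimension, is $\mcE_{C'}$ for the open cell $C'$ in the preimage of $C$. See~\cite[Section 4.1]{JMW} and~\cite[Section 3]{WilModular}.

\item[(P3)] On the full flag variety the cells are indexed by $S_N$. If $\rho_s$ is the $\PP^1$-bundle associated with a simple reflection $s$, then $\pmu_{x,s}^z$ is the multiplicity of $\mcE_z$ in $\rho_s^*\rho_{s*}\mcE_x[1]$. See~\cite[Part III]{RW}.

\item[(P4)] Let $\pi$ be a $B$-equivariant map from an irreducible smooth projective variety $Z$ to a partial flag variety, such that $\pi_*\kk$ is a parity complex. Suppose that the reduced fibre $F$ over a point of a cell $C$ is a product of projective spaces. Put $r=\dim Z-\dim C-\dim F$. Then the multiplicity of $\mcE_C$ in $\pi_*\kk[\dim Z]$ is
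\[
h\bigl(H^*(F,\kk)/\Ann\, c_r(N_{F/Z})\bigr),
\]
where $N_{F/Z}$ is the normal bundle and $H^2$ is given degree one.
\end{itemize}

In (P4), the multiplicity is the graded rank of the intersection form on $H_*(F,\kk)$, computed in the preimage of a normal slice to $C$~\cite[Theorem 3.13]{JMW}. For smooth $F$ this form is $\int_F\alpha\beta\,e(\nu)$, where $\nu$ is the normal bundle of $F$ in that preimage; see~\cite{WilTorsion} or~\cite[Proposition 3.1]{McN}. The bundle $\nu$ has rank $r$, and the quotient $N_{F/Z}/\nu$ is trivial. So $e(\nu)=c_r(N_{F/Z})$.

\subsection{The variety of a layout}\label{subsec_variety}

Let $\Gamma$ be a graph with a layout and with $E$ edges, and let $t$ be a vertex of weight one. For each vertex $c$ take a complex vector space $W_c$ of dimension $m_c+1$, with a decomposition $W_c=\ell_c^0\oplus W_c'$ in which $\ell^0_c$ is a line. Put
\[
\C^N=\bigoplus_c W_c,\qquad L=\prod_c\GL(W_c)\subset G,\qquad F=\prod_c\PP(W_c).
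\]
We identify $H^*(F,\kk)$ with $H_\Gamma$ by sending the hyperplane class of $\PP(W_c)$ to $c$.

\vspace{0.07in}

\noindent
{\it The slice.}
A total order on $V$ determines the flag of partial sums of the $W_c$. Let $P_0$ and $P$ be the stabilizers of these flags for the first and the last order of the layout. Both have Levi factor $L$. Fix a Borel subgroup $B\subset P_0$, and let $o\in G/P$ be the base point.

The unipotent radical $U$ of the parabolic subgroup opposite to $P$ has Lie algebra $\bigoplus\Hom(W_c,W_{c'})$, summed over the pairs with $c<c'$ in the last order. Let $U_1$ and $U_2$ be the subgroups of $U$ given by the pairs that are swapped and are not swapped in the layout, respectively. Multiplication $U_1\times U_2\to U$ is an isomorphism of varieties. The group $U_1$ lies in the unipotent radical of $P_0$, and hence in $B$. Since $L$ fixes $o$, the orbit
\[
O=P_0\,o=U_1o
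\]
is a cell. Its dimension is the sum of $\dim W_c\dim W_{c'}$ over the swapped pairs. Put $S=U_2o$. The open set $Uo\subset G/P$ is isomorphic to $U_1\times S$.

Let $P'\subset P$ be the subgroup whose Levi part fixes $\ell_t^0$. Since $\dim W_t=2$, the projection
\[
\rho:G/P'\lra G/P
\]
is the projectivization of a vector bundle of rank two. We have $S':=\rho^{-1}(S)\cong U_2\times\PP(W_t)$.

\vspace{0.07in}

\noindent
{\it The tower.}
Call the subspaces $\ell^0_c$ and $W_c'$ \emph{pieces}. An order on $V$ gives an order on the pieces in which $\ell_c^0$ comes immediately before $W_c'$. Go through the layout and make a list of steps of two kinds.
\begin{itemize}
\item A swap of $c$ and $c'$ gives four steps. Each of them transposes a piece of $W_c$ with an adjacent piece of $W_{c'}$.
\item An edge $c\to c'$ gives one step, at the first moment when its ends are consecutive. This step leaves the order unchanged. We say that it involves the adjacent pieces $W'_c$ and $\ell^0_{c'}$. Both are lines, by condition (3) of Definition~\ref{def_layout}.
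\end{itemize}
Number the steps from $1$ to $n$. Let $Q_j$ be the stabilizer of the flag of partial sums of the pieces after $j$ steps. Omitting from this flag the subspace that separates the two pieces involved in step $j$, we get a flag whose stabilizer $R_j$ contains both $Q_{j-1}$ and $Q_j$.

Let $Z$ be the variety of sequences $(f_0,\dots,f_n)$ with $f_j\in G/Q_j$, such that $f_0\in P_0/Q_0=F$ and such that $f_{j-1}$ and $f_j$ have the same image in $G/R_j$ for every $j$. It is a tower of Grassmannian bundles over $F$. So it is irreducible, smooth and projective, and
\begin{equation}\label{eq_dim}
\dim Z=\dim F+E+\dim O .
\end{equation}
Since $Q_n\subset P'$, the last flag defines $P_0$-equivariant maps
\[
\pi':Z\lra G/P',\qquad \pi=\rho\pi':Z\lra G/P.
\]
By base change, $\pi'_*\kk$ is obtained from the constant sheaf on the smooth Schubert variety $P_0/Q_0$ by direct and inverse images along projections. By (P2), $\pi'_*\kk$ and $\pi_*\kk$ are parity complexes.

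Let $\mcN$ be the total space of the vector bundle on $F$ whose fibre at $\ell=(\ell_c)$ is
\[
\bigoplus_{c\to c'}\Hom(W_c/\ell_c,\ \ell_{c'}).
\]
The summand for $c\to c'$ is a line bundle with first Chern class $-(c+c')$. We write points of $\mcN$ as $(\ell,\varphi)$ and view the components of $\varphi$ as endomorphisms of $\C^N$. Let $\varphi_j$ be the component for the edge of step $j$, and put $\varphi_j=0$ if step $j$ comes from a swap.

\begin{prop}\label{prop_slice}
There is an isomorphism $\mcN\cong\pi^{-1}(S)$ under which $\pi'$ becomes
\begin{equation}\label{eq_pi}
(\ell,\varphi)\longmapsto\bigl((1+\varphi_1)\cdots(1+\varphi_n),\ \ell_t\bigr)\in U_2\times\PP(W_t).
\end{equation}
The first coordinate of the image determines $\varphi$. The open subset $\pi^{-1}(Uo)$ of $Z$ is isomorphic to $U_1\times\mcN$.
\end{prop}

\begin{proof}
Given $(\ell,\varphi)$, choose $g\in L$ with $g\ell_c^0=\ell_c$ for all $c$, and put
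\[
f_j=(1+\varphi_1)\cdots(1+\varphi_j)\,g\,Q_j .
\]
The piece $\ell^0_c$ precedes $W_c'$ at all times, so the stabilizer of the lines $\ell_c^0$ in $L$ lies in every $Q_j$. Hence $f_j$ does not depend on $g$. Also $g^{-1}(1+\varphi_j)g\in R_j$, so $(f_0,\dots,f_n)\in Z$. Each $1+\varphi_j$ lies in $U_2$, because the ends of an edge are not swapped. We obtain a morphism $\iota:\mcN\to\pi^{-1}(S)$ such that $\pi'\iota$ is given by \eqref{eq_pi}.

An edge $c\to c'$ is the only directed path from $c$ to $c'$. So the $\Hom(W_c,W_{c'})$ block of the product in \eqref{eq_pi} is the component of $\varphi$ for this edge. The flag $f_0$ records $\ell$. It follows that the composition of $\iota$ with $(f_0,\pi)$ is a closed embedding $\mcN\to F\times S$, and so $\iota$ is a closed embedding.

By equivariance, $\pi^{-1}(Uo)\cong U_1\times\pi^{-1}(S)$. Thus $\pi^{-1}(S)$ is smooth and irreducible. By \eqref{eq_dim} its dimension is $\dim F+E=\dim\mcN$. Therefore $\iota$ is an isomorphism.
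\end{proof}

\subsection{Isolating one summand}

For a cell $C$ of $G/P'$, let $n_C$ be the multiplicity of $\mcE_C$ in $\pi'_*\kk[\dim Z]$, and let $\mu_C$ be the multiplicity of $\mcE_O$ in $\rho_*\mcE_C$. Note that $\mu_C$ does not depend on the edges of $\Gamma$. Let $C_0$ be the open cell in $\rho^{-1}(O)$.

\begin{lem}\label{lem_mu}
Each $\mu_C$ is a structure constant $\pmu_{x,s}^z$ of $S_N$.
\end{lem}

\begin{proof}
Let $s$ be the simple reflection indexed by the dimension of the subspace that $\rho$ forgets. Since $\dim W_t=2$, the bundle $\rho_s$ is the base change of $\rho$. Let $x$ and $z$ index the open cells in the preimages of $C$ and $O$ in the full flag variety. By (P2) and base change, $\rho_s^*\rho_{s*}\mcE_x[1]$ is the inverse image of $\rho_*\mcE_C$, shifted by the relative dimension. Now apply (P2) to each summand, and use (P3).
\end{proof}

\begin{prop}\label{prop_sum}
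For every graph with a layout,
\begin{equation}\label{eq_sum}
\chi(A_\Gamma,t)=\sum_{C\ne C_0}n_C\,\mu_C .
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop_slice}, the fibre $\pi^{-1}(o)$ is the zero section $F\subset\mcN$. In (P4) we have $r=E$ and $c_r=\pm e_\Gamma$. So the multiplicity of $\mcE_O$ in $\pi_*\kk[\dim Z]$ is $h(A_\Gamma)$. Since $\pi=\rho\pi'$, this multiplicity also equals $\sum_Cn_C\mu_C$.

The cell $C_0$ contains a point $(1,\ell_t)\in S'$. The fibre of $\pi'$ over it is $\prod_{c\ne t}\PP(W_c)$. Again $r=E$, and now $c_r=\pm e_\Gamma|_{t=0}$. Since $t\,e_\Gamma=t\,(e_\Gamma|_{t=0})$, we get $n_{C_0}=h(A_\Gamma/\Ann(t))$. By (P2), $\mcE_{C_0}=\rho^*\mcE_O[1]$, and so $\mu_{C_0}=v+v^{-1}$. The claim now follows from \eqref{eq_filtration}.
\end{proof}

\begin{thm}\label{thm_geometric}
Let $(\Gamma,t)$ be a reduced pair such that $\Gamma$ has a layout and $\chi(A_\Gamma,t)\ne0$. Then $\chi(A_\Gamma,t)=\mu_C$ for the open cell $C$ of $\pi'(Z)$. In particular, it is a structure constant $\pmu_{x,s}^z$ of $S_N$.
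\end{thm}

\begin{proof}
Let $C\neq C_0$ be any cell with $n_C\mu_C\ne0$. By \eqref{eq_sum} it suffices to show that $C$ is open in $\pi'(Z)$ and that $n_C=1$.

Since $\mu_C\ne0$, the closure of $\rho(C)$ contains $o$. So $C$ meets the open set $\rho^{-1}(Uo)=U_1S'$. Being stable under $U_1$, it meets $S'$. Choose $\zeta\in C\cap S'$. Since $n_C\ne0$, we can write $\zeta=\pi'(\ell,\varphi)$.

Let $I$ be the set of vertices $c\ne t$ such that $\varphi$ vanishes on all edges at $c$. Let $k$ be the number of edges with at least one end in $I$. The point $\zeta$ determines $\varphi$ and $\ell_t$. A nonzero component of $\varphi$ determines the lines at both ends of its edge, as its kernel and its image. Hence the fibre of $\pi'$ over $\zeta$ is
\[
F_I=\prod_{c\in I}\PP(W_c).
\]
It lies in the open subset $U_1\times\mcN$ of $Z$. Its normal bundle therefore has total Chern class $\prod_{c\to c'}(1-c-c')$, with the variables outside $I$ set to zero. So
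\begin{equation}\label{eq_chern}
c_k(N_{F_I/Z})=\pm e^I,\qquad c_j(N_{F_I/Z})=0\quad\text{for }j>k.
\end{equation}

Let $\Gamma_1$ be the graph with the same vertices and the same layout as $\Gamma$, but with the $k$ edges meeting $I$ removed. Its variety $Z_1$ has dimension $\dim Z-k$ and maps to the same $G/P'$. The image is irreducible, closed and $B$-stable, so it is the closure of a cell $C_1$. By \eqref{eq_pi} it contains $\zeta$, and so $C\subset\overline{C_1}$. The vertices in $I$ are isolated in $\Gamma_1$. Hence every nonempty fibre of $Z_1$ over the open set $U_1S'$ contains a copy of $F_I$, and
\begin{equation}\label{eq_inequalities}
\dim C\le\dim C_1\le\dim Z-k-\dim F_I .
\end{equation}
Thus the integer $r$ in (P4), for the map $\pi'$ and the cell $C$, is at least $k$. Since $n_C\ne0$, formula \eqref{eq_chern} forces $r=k$ and $e^I\ne0$. Both inequalities in \eqref{eq_inequalities} are then equalities, and $C=C_1$.

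Suppose that $I$ is nonempty. The pair $(\Gamma,t)$ is reduced, so $M(A_{V\setminus I},t)=0$. We have $A_{\Gamma_1}=A_{V\setminus I}\otimes H_I$, and hence $\chi(A_{\Gamma_1},t)=0$. The cell $C$ is open in the image of $Z_1$, so $\mcE_C$ occurs in the direct image of the constant sheaf from $Z_1$. All terms in \eqref{eq_sum} have nonnegative coefficients. Applying that formula to $\Gamma_1$ gives $\mu_C=0$, a contradiction.

Therefore $I$ is empty. Then $\Gamma_1=\Gamma$, the cell $C$ is open in $\pi'(Z)$, the fibre is a point, and $r=0$. By (P4), $n_C=1$.
\end{proof}

\begin{example}
Let $\Gamma$ be the square with edges $ta,tb,ac,bc$ and all weights equal to one. The two orders $t<a<b<c$ and $t<b<a<c$ form a layout, and $e_\Gamma=2\,tabc$. So $A_\Gamma=\kk$ for odd $p$, while $A_\Gamma=0$ for $p=2$. Here $N=8$, and we recover the exceptional behavior of the Kashiwara--Saito singularity at the prime $2$.
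\end{example}

%
%

\section{A classification of structure constants}\label{sec_classify}

\subsection{Algebras with prescribed homology}

\begin{lem}\label{lem_ideal}
Let $R\neq0$ be a square-free Poincar\'e algebra of top degree $D\ge2$, and let $\mfa$ be a proper homogeneous ideal containing $R^{D-1}$. There is a square-free Poincar\'e algebra $A$ of top degree $D$, and a nonzero $t\in A^1$ with $t^2=0$, such that
\[
M(A,t)\cong\mfa/(\mfa\cap\mfa^\perp)
\]
as graded vector spaces.
\end{lem}

\begin{proof}
Choose a homogeneous basis $\kappa_1,\dots,\kappa_n$ of $\mfa^\perp$. It is nonempty because $\mfa$ is proper. Since $\mfa$ contains $R^{D-1}$ and $R^D$, each $\kappa_j$ has degree at least two. Take disjoint sets of new variables $Y_j$ with $|Y_j|=\deg\kappa_j-1\ge1$, and one more variable $t$. On
\[
H=R\otimes\Lambda(\{t\}\sqcup Y_1\sqcup\dots\sqcup Y_n)
\]
define a functional $\phi$ of degree $D$ by
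\[
\phi(\alpha)=\int\alpha,\qquad \phi(t\,\ul{Y_j}\,\alpha)=\int\kappa_j\alpha\qquad(\alpha\in R),
\]
and by $\phi(m\alpha)=0$ for every other monomial $m$ in the new variables. Let $A$ be the Poincar\'e quotient. It is square-free, and $t\ne0$ in it.

Let $K\subset H$ be the preimage of $\ker t\subset A$. For $\alpha\in H$, let $\bar\alpha\in R$ be the result of setting the new variables to zero. If $\alpha\in K$, then
\[
0=\phi(t\,\ul{Y_j}\,\alpha)=\int\kappa_j\bar\alpha
\]
for all $j$, so $\bar\alpha\in\mfa$. Conversely, $\mfa\subset K$, because $\mfa$ is an ideal orthogonal to every $\kappa_j$. Thus $\alpha\mapsto\bar\alpha$ maps $K$ onto $\mfa$.

For $\alpha,\beta\in K$, deleting from $\alpha$ and $\beta$ all terms divisible by $t$ does not change the image of $\alpha\beta$ in $A$. On elements free of $t$ we have $\phi(\gamma)=\int\bar\gamma$. Hence $\phi(\alpha\beta)=\int\bar\alpha\bar\beta$. So $K\to\mfa$ is a surjection that respects the forms, and it identifies the quotients by their radicals.
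\end{proof}

Recall the \emph{connected sum} $A_1\#A_2$ of two nonzero Poincar\'e algebras of the same top degree $D\ge2$. In degree $0<j<D$ it equals $A_1^j\oplus A_2^j$. The two units are identified, the two top components are identified by means of the traces, and $A_1^{>0}A_2^{>0}=0$. It is a Poincar\'e algebra, and it is square-free if $A_1$ and $A_2$ are.

Let $t_i\in A_i^1$ be nonzero elements of square zero. The rank of multiplication by $t_1+t_2$ from degree $j$ to degree $j+1$ is the sum of the ranks of $t_1$ and $t_2$ when $0<j<D-1$. For $j=0$ and $j=D-1$ all three ranks are one. Consequently,
\begin{equation}\label{eq_connected}
\chi(A_1\#A_2,\,t_1+t_2)=\chi(A_1,t_1)+\chi(A_2,t_2)+v^{D-2}+v^{2-D}.
\end{equation}

\begin{prop}\label{prop_prescribed}
Let $D\ge2$. Let $\chi=\chi_1+\dots+\chi_r$, where $\chi_i=v^{k_i}+v^{-k_i}$ with $0\le k_i\le D-2$ and $k_i\equiv D\pmod2$. If $p$ is odd and $D\ge4$ is even, we also allow $\chi_i=1$. Then $\chi=\chi(A,t)$ for a square-free Poincar\'e algebra $A$ of top degree $D$ and a nonzero $t\in A^1$ with $t^2=0$.
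\end{prop}

\begin{proof}
If $r=0$, take $A=\Lambda(X)$ with $|X|=D$, and any $t\in X$. Otherwise put $k_i=0$ whenever $\chi_i=1$, and choose disjoint sets of variables $S_i,S_i'$ of sizes $(D+k_i)/2$ and $(D-k_i)/2$. Let $R$ be the connected sum of the algebras $\Lambda(S_i\sqcup S_i')$.

If $\chi_i\ne1$, let $L_i\subset R$ be spanned by $\ul{S_i}$ and $\ul{S_i'}$. If $\chi_i=1$, let $L_i$ be spanned by $\ul{S_i}+\ul{S_i'}$, whose square has trace $2\neq0$. In both cases $L_i^2\subset R^D$ and the form is nondegenerate on $L_i$. Also $L_iL_j=0$ for $i\ne j$.

Let $\mfa$ be the ideal generated by the $L_i$. It is proper. The subspaces $R^{>0}L_i$ are orthogonal to $\mfa$, so
\[
\mfa/(\mfa\cap\mfa^\perp)\cong L_1\oplus\dots\oplus L_r .
\]
We check that $\mfa\supset R^{D-1}$. A monomial of degree $D-1$ in $S_i\sqcup S_i'$ is divisible by $\ul{S_i}$ or by $\ul{S_i'}$. This suffices if $\chi_i\neq1$. If $\chi_i=1$, both sets have at least two elements, and for $a\in S_i'$ we have
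\[
\ul{S_i}\cdot\ul{S_i'\setminus\{a\}}=(\ul{S_i}+\ul{S_i'})\cdot\ul{S_i'\setminus\{a\}}.
\]
The case $a\in S_i$ is symmetric. Now apply Lemma~\ref{lem_ideal}. The summand $L_i$ contributes $\chi_i$ to $\chi(A,t)$.
\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{thm_main}
Let $p$ be any prime. For $\chi\in\mathbb Z[v,v^{-1}]$ the following are equivalent:
\begin{enumerate}
\item $\chi$ is admissible;
\item $\chi$ is a structure constant of the $p$-canonical basis of a Weyl group;
\item $\chi=\pmu_{x,s}^z$ for some $N$, some $x,z\in S_N$ and some simple reflection $s$ with $xs>x$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and we recalled in the introduction why (2) implies (1). Assume (1). The constants $0$ and $1$ occur in $\pb_{\mathrm{id}}\,\pb_s=\pb_s$. So let $\chi\ne0,1$, and let $k$ be its largest exponent. We first find a pair $(\wh A,t)$ as in Section~\ref{subsec_homology} with $\chi(\wh A,t)=\chi$.

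Suppose that $p$ is odd or that the constant term of $\chi$ is even. Then Proposition~\ref{prop_prescribed} applies with $D=k+4$. We include $t$ in a set $X$ of square-zero generators of $A$, and take $\wh A=A$.

Suppose that $p=2$ and the constant term is odd. Then $k$ is even, and we write $D=k+2=2n$. The Laurent polynomial
\[
\chi'=\chi-1-v^k-v^{-k}
\]
is admissible and has even constant term. Proposition~\ref{prop_prescribed} gives a pair $(A_1,t_1)$ of top degree $D$ with $\chi(A_1,t_1)=\chi'$. Let
\[
A_2=\Lambda(\{a_1,b_1,\dots,a_n,b_n\}),\qquad t_2=a_1+\dots+a_n .
\]
In characteristic $2$ this is an exterior algebra, and multiplication by a nonzero linear form on an exterior algebra has zero homology. Put $A=A_1\#A_2$ and $t=t_1+t_2$. By \eqref{eq_connected}, $\chi(A,t)=\chi-1$.

Include $t$ as an additional member in a set of square-zero generators of $A$ containing all $a_i,b_i$. Let $\wh A$ be the blow-up along the sets $T_i=\{a_i,b_i\}$. For nonempty $I\subset\{1,\dots,n\}$, the algebra $A/\Ann(\prod_{i\in I}a_ib_i)$ is the exterior algebra on the $a_i,b_i$ with $i\notin I$, and $t$ acts on it as $\sum_{i\notin I}a_i$. Its homology is zero unless $I=\{1,\dots,n\}$, in which case the algebra is $\kk$. By Lemma~\ref{lem_blowup}, $\chi(\wh A,t)=\chi(A,t)+1=\chi$.

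In both cases Theorem~\ref{thm_reduced} gives a reduced pair $(\Gamma,t)$, with a layout, such that $\chi(A_\Gamma,t)=\chi$. Theorem~\ref{thm_geometric} gives $\chi=\pmu_{x,s}^z$. In its proof $C\ne C_0$, which means that $x\ne z$. If we had $xs<x$, then (P2) and (P3) would give $\pb_x\,\pb_s=(v+v^{-1})\,\pb_x$, and hence $\chi=0$. So $xs>x$.
\end{proof}

\begin{cor}\label{cor_unimodal}
For every prime $p$ there is a symmetric group whose $p$-canonical basis has a structure constant that is not unimodal. It can be chosen so that it is not the character of a rational representation of $\SL_2$ over any algebraically closed field.
\end{cor}

\begin{proof}
Take $\chi=v^6+v^{-6}$. A representation with this character would be simple, of dimension two and of highest weight $6$. In characteristic zero there is no such representation. In characteristic $l>0$, Steinberg's tensor product theorem shows that the highest weight of a two-dimensional simple representation is a power of $l$, and $6$ is not a prime power.
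\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} J.~Baine and D.~Tubbenhauer, \emph{Torsion proliferation}, arXiv:2609.31781.

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{dC} F.~du Cloux, \emph{Positivity results for the Hecke algebras of noncrystallographic finite Coxeter groups}, J. Algebra \textbf{303} (2006), 731--741.

\bibitem{EW} B.~Elias and G.~Williamson, \emph{Relative hard Lefschetz for Soergel bimodules}, J. Eur. Math. Soc. \textbf{23} (2021), 2549--2581; arXiv:1607.03271.

\bibitem{JW} L.~T.~Jensen and G.~Williamson, \emph{The $p$-canonical basis for Hecke algebras}, Contemp. Math. \textbf{683} (2017), 333--361; arXiv:1510.01556.

\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. \textbf{27} (2014), 1169--1212.

\bibitem{KS} M.~Kashiwara and Y.~Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. \textbf{89} (1997), 9--36.

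\bibitem{LW} N.~Libedinsky and G.~Williamson, \emph{A non-perverse Soergel bimodule in type $A$}, C. R. Math. Acad. Sci. Paris \textbf{355} (2017), 853--858; arXiv:1707.08249.

\bibitem{McN} P.~J.~McNamara, \emph{Non-perverse parity sheaves on the flag variety}, arXiv:1812.00178.

\bibitem{Polo} P.~Polo, \emph{Construction of arbitrary Kazhdan--Lusztig polynomials in symmetric groups}, Represent. Theory \textbf{3} (1999), 90--104.

\bibitem{RW} S.~Riche and G.~Williamson, \emph{Tilting modules and the $p$-canonical basis}, Ast\'erisque \textbf{397} (2018); arXiv:1512.08296.

\bibitem{Sta} R.~P.~Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. \textbf{28} (1978), 57--83.

\bibitem{Val} L.~G.~Valiant, \emph{Completeness classes in algebra}, Proc. 11th ACM Symposium on Theory of Computing (1979), 249--261.

\bibitem{WilModular} G.~Williamson, \emph{Modular intersection cohomology complexes on flag varieties}, with an appendix by T.~Braden, Math. Z. \textbf{272} (2012), 697--727; arXiv:0709.0207.

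\bibitem{WilExplosion} G.~Williamson, \emph{Schubert calculus and torsion explosion}, with an appendix by A.~Kontorovich, P.~J.~McNamara and G.~Williamson, J. Amer. Math. Soc. \textbf{30} (2017), 1023--1046.

\bibitem{WilTorsion} G.~Williamson, \emph{On torsion in the intersection cohomology of Schubert varieties}, J. Algebra \textbf{475} (2017), 207--228.

\end{thebibliography}

\end{document}
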